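\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[subsection]

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{\textbf{A convexity lemma for braids and area-preserving diffeomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandenbursky, Marcinkowski and Shelukhin proved that, on any compact surface,
the average word length of the $n$-strand braid traced by an area-preserving
isotopy grows at most linearly with the $L^1$-length of the isotopy. Their proof
rests on the structure of the Fulton--MacPherson type compactification of the
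configuration space. We give a short proof that uses no compactification. It is
based on one observation: configurations with nearly the same positions and
nearly the same chord directions can be averaged in the ambient Euclidean space
and projected back to the surface without creating a collision.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

An area-preserving isotopy of a surface is a motion of an incompressible fluid,
and its $L^1$-length is the mean distance travelled by a particle. Any $n$
particles trace out a braid. If these braids are complicated on average, one
expects that the particles have travelled far. Inequalities expressing this
principle are a main source of lower bounds for the $L^p$-metrics on the group
$\G$ of area-preserving diffeomorphisms.

For the disc, such inequalities go back to Gambaudo and Lagrange \cite{GL}, who
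counted crossings in braid diagrams (see also \cite{BG,B12}). Brandenbursky and
Shelukhin \cite{BS} treated the sphere. Marcinkowski \cite{Mar} found an argument
that works on all surfaces and shows that $\G$ has infinite diameter, but it does
not give a linear bound on word length. The linear bound, for all surfaces and
all $n$, is the main theorem of Brandenbursky, Marcinkowski and Shelukhin
\cite[Theorem 1]{BMS}. It continues to serve as the basic estimate in the
subject; see for example \cite{B26}.

The difficulty is that the configuration space is not compact: points that are
very close together can form a complicated braid while hardly moving. In
\cite{BMS} this is overcome by applying the Schwarz--Milnor lemma to the
Axelrod--Singer--Kontsevich compactification. That requires Sinha's theorems
\cite[Theorem 4.4 and Corollary 4.5]{Sinha} that the compactification is a
manifold with corners, homotopy equivalent to the configuration space. Its
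metric, which records positions, directions and ratios of distances, must then
be compared with the metric of \cite{Mar}.

In this paper we replace all of these steps by an elementary convexity argument.
In the plane, a convex combination of non-zero vectors that point in nearly the
same direction cannot vanish, \emph{whatever their lengths}. Hence a convex
combination of configurations whose chords $x_i-x_j$ have nearly the same
directions is again a configuration. Lemma \ref{lma: convex} says that this
remains true on a surface in $\R^d$ after nearest-point projection, because short
chords are almost tangent to the surface while the projection acts in the normal
direction. The lengths of the chords do not matter, so there is no need to
distinguish between different kinds of collisions. The lemma lets us replace
every braid by a polygon with vertices in one fixed finite set, and the number of
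edges of the polygon bounds the word length.

Lemma \ref{lma: convex} and its use here are the contribution of this paper; the
other ideas are known. Recording positions and chord directions is due to
Kontsevich \cite{Kon} (see also \cite{Sinha}), and these data are part of the
metric of \cite{BMS}. We also keep the division in \cite{BMS} into a topological
and an analytic estimate. Approximating a loop by a chain of points of a net is
the usual proof of the Schwarz--Milnor lemma \cite[Proposition I.8.19]{BH}, and
nearest-point projection is a standard way to recover the topology of a
submanifold from a finite sample \cite{NSW}. The analytic estimate is the
computation of \cite{GL} and \cite[Lemma 5.2]{Mar}, which we carry out in full.
No result of these works is assumed.

\subsection{Preliminaries}

\subsubsection{The $L^p$-metric}

Let $\ol M$ be a compact connected smooth surface, possibly with boundary, and
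let $M$ be its interior. We equip $M$ with a Riemannian metric and a smooth area
measure $\mu$, both extending continuously to $\ol M$, and normalize
$\mu(M)=1$. Let $\G=\Diff_{c,0}(M,\mu)$ be the identity component of the group of
compactly supported $\mu$-preserving diffeomorphisms. An \emph{isotopy} is a
smooth path $\ol\phi=\{\phi_t\}_{t\in[0,1]}$ in $\G$ starting at the identity. If
$V_t$ is its velocity field, its $L^p$-length is
\[
l_p(\ol\phi)=\int_0^1\Big(\int_M|V_t|^p\,d\mu\Big)^{1/p}dt .
\]
H\"older's inequality gives $l_1\le l_p$ for all $p\ge1$.

Fix any smooth embedding $\ol M\subset\R^d$. A change of Riemannian metric on
$\ol M$ changes $l_p$ by a bounded factor, so we may assume that the metric is
induced from $\R^d$. For vectors, $|\cdot|$ always denotes the Euclidean norm.

\subsubsection{Configuration spaces and braid groups}

Let $X_n(M)\subset M^n\subset(\R^d)^n$ be the space of $n$-tuples of distinct
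points of $M$. It is path-connected and has full $\mu^{\otimes n}$-measure. Fix
$q\in X_n(M)$. The pure braid group is $P_n(M)=\pi_1(X_n(M),q)$, and
$|\cdot|_{P_n(M)}$ is its word norm with respect to some finite generating set.
(Finite generation is classical, and is reproved in Section \ref{sec: top}.)

For $x\in X_n(M)$ put
\[
u_{ij}(x)=\frac{x_i-x_j}{|x_i-x_j|},\qquad
\Theta(x)=\big(x,\,(u_{ij}(x))_{i<j}\big).
\]
The map $\Theta$ embeds $X_n(M)$ as a \emph{bounded} subset of a Euclidean space.
We use it to measure distances between configurations and lengths of piecewise
$C^1$ paths $\alpha$ in $X_n(M)$:
\[
\rho(x,y)=|\Theta(x)-\Theta(y)|,\qquad
\ell(\alpha)=\int\Big|\frac{d}{dt}\Theta(\alpha(t))\Big|\,dt .
\]

\subsubsection{Short paths}\label{sec: def short}

A \emph{system of short paths} consists of a closed null set $Z\subset X_n(M)$
and piecewise $C^1$ paths $\gamma(x)$ in $X_n(M)$ from $q$ to $x$, defined for
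$x\notin Z$ and continuous in $x$, whose mean length is finite:
\[
D=\int\ell(\gamma(x))\,d\mu^{\otimes n}(x)<\infty .
\]
For an isotopy $\ol\phi$ and $x\notin Z\cup\phi_1^{-1}(Z)$, the trajectory
$\phi_t\cdot x=(\phi_t(x_1),\dots,\phi_t(x_n))$ closes up to the loop
\[
\lambda(x,\ol\phi)=\gamma(x)\,\#\,\{\phi_t\cdot x\}\,\#\,\gamma(\phi_1\cdot x)^{-1}.
\]
Its class in $P_n(M)$ is a locally constant function of $x$ on an open set of
full measure.

\begin{rmk}
The proof in \cite{BMS} takes the paths $\gamma(x)$ to have uniformly bounded
length in a metric pulled back by $\Theta$ together with further coordinates.
That length is at least $\ell$, so every such system is short in our sense. In
Section \ref{sec: short} we construct a system of short paths directly, and check
that the customary geodesic systems are short as well.
\end{rmk}

\subsection{Main results}

We prove the following statement, which is \cite[Theorem 1]{BMS}.

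\begin{thm}\label{thm: main}
For every $n\ge1$ and every system of short paths there are constants $A,B>0$
such that all isotopies $\ol\phi$ in $\G$ satisfy
\[
W(\ol\phi):=\int_{X_n(M)\setminus(Z\cup\phi_1^{-1}(Z))}
\big|[\lambda(x,\ol\phi)]\big|_{P_n(M)}\,d\mu^{\otimes n}(x)
\le A\cdot l_1(\ol\phi)+B .
\]
\end{thm}

The same bound follows for each $l_p$, $p\ge1$. The proof does not use
orientability of $M$.

The applications in \cite{BMS} are deduced there from this theorem, so they too
become independent of the compactification. They include the Lipschitz property
of the homogeneous Gambaudo--Ghys quasimorphisms \cite{GG} and the
quasi-isometric embeddings of right-angled Artin groups into $\G$.

\subsection{Outline of the proof}

The length $\ell$ bounds the word norm, and is itself bounded on average by the
$L^1$-length. These two facts are proved in Section \ref{sec: proofs}.

\begin{prop}\label{prop: top}
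There are $A_0,B_0>0$ such that every piecewise $C^1$ loop $\lambda$ in $X_n(M)$
based at $q$ satisfies
\[
|[\lambda]|_{P_n(M)}\le A_0\cdot\ell(\lambda)+B_0 .
\]
\end{prop}

\begin{prop}\label{prop: analysis}
There is $A_1>0$ such that every isotopy $\ol\phi$ in $\G$ satisfies
\[
\int_{X_n(M)}\ell(\{\phi_t\cdot x\})\,d\mu^{\otimes n}(x)\le A_1\cdot l_1(\ol\phi).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Since $\phi_1$ preserves $\mu$, each of the two short paths in
$\lambda(x,\ol\phi)$ has mean length $D$. Apply Proposition \ref{prop: top} to
$\lambda(x,\ol\phi)$, integrate over $x$, and use Proposition
\ref{prop: analysis}. This gives
$W(\ol\phi)\le A_0\big(A_1\,l_1(\ol\phi)+2D\big)+B_0$.
\end{proof}

\section{Proofs}\label{sec: proofs}

\subsection{Convex hulls of configurations}

If $M$ is closed, put $M^+=M$. Otherwise, let $M^+\subset\R^d$ be an embedded
surface obtained by extending $\ol M$ by a small open collar. The inclusion
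$M\subset M^+$ is isotopic through embeddings to a diffeomorphism. Hence
$X_n(M)\subset X_n(M^+)$ is a homotopy equivalence, and we identify
$\pi_1(X_n(M^+),q)$ with $P_n(M)$.

Fix $0<\delta\le\frac12$ so small that the following hold.
\begin{enumerate}
\item[(a)] Each $w\in\R^d$ at distance less than $\delta$ from $M$ has a unique
nearest point $\pr(w)\in M^+$. It depends continuously on $w$, and $w-\pr(w)$ is
orthogonal to $T_{\pr(w)}M^+$.
\item[(b)] If two distinct points $a,b\in M$ lie within $2\delta$ of $p\in M^+$,
then $a-b$ makes an angle of at most $60^\circ$ with $T_pM^+$.
\end{enumerate}
Property (a) is the tubular neighbourhood theorem, applied near the compact set
$\ol M$. Property (b) also holds for small $\delta$ by compactness: when $a,b,p$
converge to one point of $\ol M$, the angle in question tends to zero, since near
that point $M^+$ is a $C^1$ graph over its tangent plane. We apply $\pr$ to
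$n$-tuples coordinate by coordinate.

\begin{lma}\label{lma: convex}
Let $z\in X_n(M)$ and $U(z)=\{x\in X_n(M):\rho(x,z)<\delta\}$. Then $\pr$ is
defined on the convex hull $\conv U(z)\subset(\R^d)^n$ and maps it into
$X_n(M^+)$.
\end{lma}

\begin{proof}
Let $w\in\conv U(z)$. Euclidean balls are convex, so $|w_i-z_i|<\delta$ for all
$i$. Thus $\pr(w_i)$ is defined and lies within $2\delta$ of $z_i$.

Suppose that $\pr(w_i)=\pr(w_j)=p$ for some $i<j$. By (b) there is a unit vector
$e\in T_pM^+$ with $\langle e,u_{ij}(z)\rangle\ge\frac12$. Every $x\in U(z)$ has
$|u_{ij}(x)-u_{ij}(z)|<\frac12$, and therefore
\[
\langle e,x_i-x_j\rangle>0 .
\]
This inequality is linear in $x$, so it also holds for $w$. But by (a) the vector
$w_i-w_j=(w_i-p)-(w_j-p)$ is orthogonal to $e$, a contradiction.
\end{proof}

\subsection{Polygons and proof of Proposition \ref{prop: top}}\label{sec: top}

\begin{proof}[Proof of Proposition \ref{prop: top}]
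The image of $\Theta$ is bounded, so there is a finite set $F\subset X_n(M)$,
containing $q$, such that every configuration is at $\rho$-distance less than
$\delta/3$ from a point of $F$. For each $z\in F$ fix a path $\beta_z$ in
$X_n(M)$ from $q$ to $z$, with $\beta_q$ constant. If $z,z'\in F$ and
$\rho(z,z')<\delta$, then by Lemma \ref{lma: convex} the straight segment
$[z,z']$ projects to a path in $X_n(M^+)$ from $z$ to $z'$. This defines finitely
many braids
\[
s(z,z')=\big[\beta_z\,\#\,\pr([z,z'])\,\#\,\beta_{z'}^{-1}\big]\in P_n(M).
\]
Let $N\ge1$ be an upper bound for their word norms.

Cut $\lambda$ at points $q=x^0,x^1,\dots,x^m=q$ into
$m\le3\ell(\lambda)/\delta+1$ arcs of $\ell$-length at most $\delta/3$. Choose
$z^k\in F$ with $\rho(x^k,z^k)<\delta/3$, taking $z^0=z^m=q$. By the triangle
inequality, both the $k$-th arc and the point $z^k$ lie in $U(z^{k-1})$. Inside
the convex set $\conv U(z^{k-1})$, the arc is therefore homotopic, with fixed
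endpoints, to the broken line with vertices $x^{k-1},z^{k-1},z^k,x^k$.

When these broken lines are concatenated, the segments between $z^k$ and $x^k$
cancel. So $\lambda$ is homotopic in $\bigcup_{z\in F}\conv U(z)$ to the closed
polygon with vertices $z^0,\dots,z^m$. By Lemma \ref{lma: convex}, $\pr$ carries
this homotopy into $X_n(M^+)$, and it leaves $\lambda$ unchanged. Hence
\[
[\lambda]=s(z^0,z^1)\,s(z^1,z^2)\cdots s(z^{m-1},z^m).
\]
In particular the braids $s(z,z')$ generate $P_n(M)$, and
$|[\lambda]|_{P_n(M)}\le Nm\le\frac{3N}{\delta}\,\ell(\lambda)+N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: analysis}}

For a non-vanishing vector $v(t)$, the derivative of $v/|v|$ is the component of
$\dot v/|v|$ orthogonal to $v$. Along a path $x(t)$ in $X_n(M)$ we thus have
$|\dot u_{ij}|\le(|\dot x_i|+|\dot x_j|)/|x_i-x_j|$, and so
\begin{equation}\label{eq: speed}
\Big|\frac{d}{dt}\Theta(x(t))\Big|\le
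\sum_{i=1}^n|\dot x_i|\Big(1+\sum_{j\ne i}\frac1{|x_i-x_j|}\Big).
\end{equation}
Since $\ol M$ is a compact embedded surface and $\mu$ has bounded density, there
is $C>0$ such that $\mu\{b:|a-b|<r\}\le Cr^2$ for all $a\in M$ and $r>0$.
Consequently, for every $a\in M$,
\begin{equation}\label{eq: kernel}
\int_M\frac{d\mu(b)}{|a-b|}=\int_0^\infty\mu\{b:|a-b|<1/s\}\,ds
\le\int_0^\infty\min(1,Cs^{-2})\,ds=:K<\infty .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop: analysis}]
Put $A_1=n(1+(n-1)K)$ and fix $t$. The substitution $y=\phi_t\cdot x$ preserves
$\mu^{\otimes n}$, so \eqref{eq: speed} gives
\[
\int\Big|\frac{d}{dt}\Theta(\phi_t\cdot x)\Big|\,d\mu^{\otimes n}(x)
\le\sum_{i=1}^n\int|V_t(y_i)|\Big(1+\sum_{j\ne i}\frac1{|y_i-y_j|}\Big)
d\mu^{\otimes n}(y).
\]
Integrating first over the variables $y_j$, $j\neq i$, and using
\eqref{eq: kernel}, we see that the right-hand side is at most
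$A_1\int_M|V_t|\,d\mu$. It remains to integrate over $t$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\subsection{Examples of short paths}\label{sec: short}

The same two inequalities show that the definition in Section
\ref{sec: def short} can always be met.

\begin{lma}
For every $M$, $n$ and $q$ there exists a system of short paths.
\end{lma}

\begin{proof}
Let $E$ be the $1$-skeleton of a smooth triangulation of $\ol M$. Join a fixed
point of $M$ to the centre of each triangle, and continue radially. We obtain
paths $c_a$ in $M$ ending at $a\in M\setminus E$, continuous in $a$, with lengths
bounded by some $R$.

For $y,x\in(M\setminus E)^n$, go from $y$ to $x$ by moving one point at a time,
the $i$-th along $c_{y_i}^{-1}\#c_{x_i}$. While it moves, each other point rests
at $x_j$ or $y_j$, a variable on which its path does not depend. A piecewise
smooth curve has zero area, so for almost all $(y,x)$ there is no collision.
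Integrating \eqref{eq: speed} first over the resting points and using
\eqref{eq: kernel}, we find that the $\ell$-length has mean at most $2RA_1$ over
$(y,x)$.

By Fubini's theorem we can fix $y$ such that almost no $x$ leads to a collision
and the mean length over $x$ is finite. Precede all the resulting paths by one
path from $q$ to $y$. The set $Z$ of those $x$ that have a coordinate in $E$ or
lead to a collision is closed and null.
\end{proof}

\begin{rmk}
On a closed surface or the Euclidean disc it is customary to move all the points
simultaneously, along the minimal geodesics $t\mapsto h_i^t(x_i)$, $t\in[0,1]$,
from $q_i$ to $x_i$, where $x_i$ is outside the cut locus of $q_i$. This system
is also short. The speeds are bounded, so the points stay uniformly apart up to
some time $t_0>0$. The map $h_j^t$ is injective and has Jacobian at least $ct^2$
for a constant $c>0$. For the disc it is a homothety, and for a closed surface
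this is Bishop's comparison theorem \cite[\S III.4]{Chavel}. Hence for
$t\ge t_0$ the measures $(h_j^t)_*\mu$ have uniformly bounded densities, and
satisfy \eqref{eq: kernel} with a uniform constant. It follows that
\[
\int_0^1\frac{dt}{|h_i^t(x_i)-h_j^t(x_j)|},\qquad i\ne j,
\]
is an integrable function of $x$. Since the speeds are bounded, a collision
would make it infinite. So collisions occur only on a null set, and
\eqref{eq: speed} gives $D<\infty$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BG}
M.~Benaim and J.-M.~Gambaudo, \emph{Metric properties of the group of area
preserving diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{353} (2001),
4661--4672.

\bibitem{B12}
M.~Brandenbursky, \emph{Quasi-morphisms and $L^p$-metrics on groups of
volume-preserving diffeomorphisms}, J. Topol. Anal. \textbf{4} (2012), 255--270.

\bibitem{B26}
M.~Brandenbursky, \emph{Bounded classes, entropy and $L^p$-geometry of
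area-preserving diffeomorphism groups}, arXiv:2612.00317.

\bibitem{BMS}
M.~Brandenbursky, M.~Marcinkowski and E.~Shelukhin, \emph{The Schwarz--Milnor
lemma for braids and area-preserving diffeomorphisms}, Selecta Math. (N.S.)
\textbf{28} (2022); arXiv:2105.04658.

\bibitem{BS}
M.~Brandenbursky and E.~Shelukhin, \emph{The $L^p$-diameter of the group of
area-preserving diffeomorphisms of $S^2$}, Geom. Topol. \textbf{21} (2017),
3785--3810.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem{Chavel}
I.~Chavel, \emph{Riemannian geometry: a modern introduction}, 2nd ed., Cambridge
University Press, 2006.

\bibitem{GG}
J.-M.~Gambaudo and \'E.~Ghys, \emph{Commutators and diffeomorphisms of surfaces},
Ergodic Theory Dynam. Systems \textbf{24} (2004), 1591--1617.

\bibitem{GL}
J.-M.~Gambaudo and M.~Lagrange, \emph{Topological lower bounds on the distance
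between area preserving diffeomorphisms}, Bol. Soc. Brasil. Mat. \textbf{31}
(2000), 9--27.

\bibitem{Kon}
M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett.
Math. Phys. \textbf{48} (1999), 35--72.

\bibitem{Mar}
M.~Marcinkowski, \emph{A short proof that the $L^p$-diameter of
$\Diff_0(S,\mathrm{area})$ is infinite}, arXiv:2010.03000.

\bibitem{NSW}
P.~Niyogi, S.~Smale and S.~Weinberger, \emph{Finding the homology of submanifolds
with high confidence from random samples}, Discrete Comput. Geom. \textbf{39}
(2008), 419--441.

\bibitem{Sinha}
D.~P.~Sinha, \emph{Manifold-theoretic compactifications of configuration spaces},
Selecta Math. (N.S.) \textbf{10} (2004), 391--428.

\end{thebibliography}

\end{document}
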